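\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rd}{\mathrm d}
\newcommand{\loc}{{\rm loc}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Maximal regularity for the heat equation on Riemannian manifolds with quasi-conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inhomogeneous heat equation on a compact Riemannian manifold of dimension $m\geq2$ with isolated singularities, near which the metric is uniformly equivalent to a cone metric and has scale invariant derivative bounds. No convergence to a cone is assumed. We define weighted H\"older and Sobolev spaces with variable asymptotics and show that the Cauchy problem has maximal regularity in them if and only if all weights exceed $2-m$. There are no exceptional weights. We then determine, in terms of the blow-up limits of the metric, exactly the weights for which a finite dimensional space of asymptotics is enough. The results contain a theorem of Behrndt \cite[Thm.~4.8]{Behrndt}, which requires $m\geq3$, polynomial convergence to a cone, and non-exceptional weights.
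\end{abstract}

\section{Introduction}

This paper is about the heat equation near isolated singular points of a Riemannian metric. Let $(M,g)$ be a compact $m$-dimensional Riemannian manifold with singular points $x_1,\ldots,x_n$, let $M'$ be its smooth part, and let $T>0$. We consider the Cauchy problem
\begin{equation}\label{Heat}
\begin{aligned}
&\partial_tu=\Delta_gu+f&&\mbox{on }(0,T)\times M',\\
&u(0,\cdot)=0&&\mbox{on }M'.
\end{aligned}
\end{equation}
Suppose that $f$ has size $r^{\gamma_i-2}$ at distance $r$ from $x_i$. Maximal regularity means that $u$ has two more derivatives than $f$ and has size $r^{\gamma_i}$, once asymptotic terms of lower order are subtracted.

For conical singularities this problem was studied by Coriasco, Schrohe, and Seiler \cite{CSS}. Behrndt \cite[Thm.~4.8]{Behrndt} proved maximal regularity in weighted Sobolev spaces with discrete asymptotics, that is, in weighted spaces enlarged by a finite dimensional space. He assumes that $m\geq3$, that $g$ approaches a cone metric at a polynomial rate, and that each $\gamma_i$ exceeds $2-m$ and avoids a discrete set determined by the spectrum of the link. He also gives a H\"older version. For metrics $\rd r^2+r^2h(r)$ with $h$ smooth up to $r=0$, including $m=2$, Schrohe and Seiler \cite{SS} obtained a bounded $H^\infty$-calculus for a large class of closed extensions, again for non-exceptional weights. Roidos \cite{Roidos} proved maximal regularity in the domains of the powers of such an extension. See \cite{Schrohe} for a survey and \cite{CLW} for conical domains in $\R^m$. These results all rest on a model cone that is approached at a polynomial rate. This is a real restriction, both for minimal submanifolds \cite{AS} and for K\"ahler--Einstein metrics \cite{Zhang}.

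We work with the Friedrichs extension and dispense with the model cone. We assume only that $m\geq2$, that $g$ is uniformly equivalent to a cone metric near each $x_i$, and that its derivatives satisfy scale invariant bounds. We use spaces $\cX^s_\bg$, $\bg\in\R^n$, in which the asymptotic part of a function is a polyharmonic function that may change from one dyadic annulus to the next. The first main result, Theorems \ref{Hoelder} and \ref{Sobolev}, is the estimate
\[
\|u\|_{L^q(\cX^{s+2}_\bg)}+\|\partial_tu\|_{L^q(\cX^s_{\bg-2})}\leq C\|f\|_{L^q(\cX^s_{\bg-2})}\qquad\mbox{for every }\bg>2-m,
\]
together with existence and uniqueness. It holds for spaces modelled on $W^{s,p}$ with any $p,q\in(1,\infty)$, where we also obtain a bounded $H^\infty$-calculus, and for spaces modelled on $C^s$ with $q=\infty$. It fails as soon as one $\gamma_i\leq2-m$.

The second main result, Theorem \ref{Discrete}, says exactly when discrete asymptotics suffice. This is the case if and only if no blow-up limit of $g$ at any $x_i$ carries a nonzero polyharmonic function that is regular at the vertex and bounded by $r^{\gamma_i}$. For all other weights no finite dimensional enlargement of the weighted spaces contains the solutions. In the setting of \cite{Behrndt} our Sobolev spaces coincide with the ones used there, so we recover that theorem and show that its restrictions on $\bg$ are sharp. At the other extreme there are surfaces on which every weight $\gamma\geq\frac13$ is exceptional, and the first result still applies to them. Our H\"older norms are the dilation invariant ones. They differ from those of \cite{Behrndt}, so the comparison is literal only for Sobolev spaces.

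Several ideas are borrowed. Gui and Yin \cite{GY} and de Borbon and Edwards \cite{dBE} prove elliptic Schauder estimates on cones by approximation with generalized polynomials. Polynomials with coefficients depending on $r$ describe weighted spaces at critical indices in \cite{CDN}, and our spaces are relatives of Bony's two-microlocal spaces, see \cite{Meyer}. We use atoms and molecules in the manner of Frazier and Jawerth \cite{FJ}. Theorem \ref{Hoelder} is modelled on the maximal regularity of Da Prato and Grisvard \cite{DG}. Proposition \ref{Splitting} adapts Simon's three annulus argument \cite{Simon}, and our exceptional set is an analogue of the Sacker--Sell spectrum \cite{SaSe}.

The paper is arranged as follows. In \S\ref{SPACES} we define the metrics and the function spaces and prove an atomic decomposition. In \S\ref{KERNEL} we recall the Gaussian bounds for the heat kernel and solve the elliptic problem. The Cauchy problem is solved in \S\ref{CAUCHY}. In \S\ref{DISCRETE} we characterize the weights that admit discrete asymptotics and specialize to conical singularities.

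\section{Riemannian manifolds with quasi-conical singularities}\label{SPACES}

We first describe the class of metrics.

\begin{Def}\label{QC}
Let $(M,d)$ be a compact metric space, $x_1,\ldots,x_n\in M$ distinct points, and $M'=M\setminus\{x_1,\ldots,x_n\}$. Suppose that $M'$ is a connected manifold of dimension $m\geq2$ and that $d$ is induced by a Riemannian metric $g$ on $M'$. We say that $(M,g)$ has quasi-conical singularities if the following hold.
\begin{enumerate}
\item[{\rm(i)}] The $x_i$ have disjoint punctured neighbourhoods $S_i$, identified by diffeomorphisms with $\Sigma_i\times(0,R)$. Here $(\Sigma_i,h_i)$ is a closed connected Riemannian manifold, and $(\sigma,r)\to x_i$ as $r\to0$.
\item[{\rm(ii)}] With $\nabla$ and $|\cdot|$ taken with respect to $g_i=\rd r^2+r^2h_i$, we have on $S_i$
\begin{equation}\label{Bounds}
C^{-1}g_i\leq g\leq Cg_i,\qquad|\nabla^kg|\leq C_kr^{-k}\quad\mbox{for }k\geq1.
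\end{equation}
\end{enumerate}
\end{Def}

Conical singularities in the sense of \cite[Def.~2.2]{Behrndt} are the special case $|\nabla^k(g-g_i)|=O(r^{\mu-k})$ with $\mu>0$. From now on $(M,g)$ is as in Definition \ref{QC}. After scaling $g$ and $r$ we may assume that $R=32$. We write $\Delta=\Delta_g$, $d_i=d(\cdot,x_i)$, $B_i(\vr)=\Sigma_i\times(0,\vr)$, and $\delta^\vr(\sigma,r)=(\sigma,\vr r)$. The constant in an inequality $\lesssim$ is independent of the functions and scales involved, but may depend on the fixed data and on the number of derivatives. The letter $\ve$ denotes small positive constants. Inequalities between weight vectors and numbers are meant componentwise.

Two consequences of \eqref{Bounds} are used throughout. First, the metrics $\vr^{-2}(\delta^\vr)^*g$ are uniformly positive and bounded in $C^\infty$ on each fixed annulus. Hence the interior $L^p$ and Schauder estimates for the powers of $\Delta$, with an $L^1$-norm as lower order term, hold uniformly at all scales. We call them the interior estimates. Second, if $\Omega\subset\Sigma_i$ is a small ball, then $\Omega\times(0,1)$ is bi-Lipschitz to a bounded convex domain in $\R^m$. Hence the Sobolev and Nash inequalities hold on $M'$ and, in rescaled form, on $B_i(\vr)$, and balls of radius $\vr\leq1$ have volume comparable to $\vr^m$.

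\subsection{Weighted H\"older and Sobolev spaces}

We treat two cases in parallel. In the \emph{Sobolev case} $s\in\N=\{0,1,\ldots\}$, $p,q\in(1,\infty)$, and $E^s=W^{s,p}$. In the \emph{H\"older case} $s>0$ is not an integer, $p=q=\infty$, and $E^s=C^s$. The exponent $q$ refers only to the time variable.

Put $r_j=2^{-j}$. For $1<K\leq16$ let
\[
U^K_{ij}=\Sigma_i\times(r_j/K,Kr_j)\quad\mbox{for }j\geq1,\qquad U^K_{i0}=M'\setminus\bigcup\nolimits_{i'}\overline{B_{i'}(1/K)}.
\]
For $j\geq1$ let $|u|_{s;ij}$ be the $E^s$-norm of $(\delta^{r_j})^*u$ on $\Sigma_i\times(\frac14,4)$, and let $|u|_{s;i0}$ be the $E^s$-norm of $u$ on $U^4_{i0}$. Norms on the sets $U^K_{ij}$ are always rescaled in this way. For $\bg\in\R^n$ and numbers $c_{ij}$ we set
\[
\|(c_{ij})\|_\bg=\sum_{i=1}^n\big\|(r_j^{-\gamma_i}c_{ij})_{j\geq0}\big\|_{\ell^p}.
\]
The weighted space $X^s_\bg$ consists of the $u\in E^s_\loc(M')$ with $\|(|u|_{s;ij})\|_\bg<\infty$. In the Sobolev case it is the space $W^{s,p}_\bg(M')$ of \cite{Behrndt}.

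Fix a smooth function $\theta:\R\to[0,1]$ with $\theta(r)=1$ for $r\leq1$ and $\theta(r)=0$ for $r\geq2$. On $S_i$ put $\theta_{ij}=\theta(r/r_j)$ and $\chi_{ij}=\theta_{ij}-\theta_{i,j+1}$, and extend these functions by zero.

\subsection{Polyharmonic functions near a singularity}

We call a smooth function $v$ on $M'$ or on $B_i(\vr)$ \emph{regular} if $\Delta^lv$ is bounded near the singular points for every $l\in\N$. Let $\cP^N_i(\vr)$ be the space of regular functions $P$ on $B_i(\vr)$ with $\Delta^NP=0$. In particular $\cP^0_i(\vr)=\{0\}$. The first lemma says that bounded solutions do not notice the singular points.

\begin{Lem}\label{Dirichlet}
{\rm(i)} Let $\vr\leq16$, let $f$ be smooth and bounded on $B_i(\vr)$, and let $\varphi$ be smooth on $\{r=\vr\}$. There is exactly one bounded solution of $\Delta v=f$ on $B_i(\vr)$ with boundary values $\varphi$, and $\sup|v|\leq\sup|\varphi|+C\vr^2\sup|f|$.

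{\rm(ii)} If $v\in C^\infty(M')$ and $\Delta v$ are bounded, then $v$ lies in the domain of the Friedrichs extension of $\Delta$.
\end{Lem}

\begin{proof}
Since $m\geq2$, cut-off functions of $k^{-1}\log r$ give functions $\zeta_k\to1$ that vanish near the singular points and satisfy $\|\rd\zeta_k\|_{L^2}\to0$. If $v$ and $\Delta v$ are bounded, then testing with $\zeta_k^2v$ shows that $\rd v\in L^2$ near these points. Consequently $\zeta_kv\to v$ in $W^{1,2}$. This proves (ii) and the uniqueness in (i). The variational solution of the Dirichlet problem satisfies the bound in (i) by the weak maximum principle and \cite[Thm.~8.16]{GT}, whose proof needs only the Sobolev inequality on the rescaled ball.
\end{proof}

Polyharmonic functions can play the part of Taylor polynomials.

\begin{Lem}\label{Poly}
{\rm(i)} Fix $0<a<b$ and $0<b'<b$. If $P\in\cP_i^N(b\vr)$, then
\[
\vr^{2l}\sup_{B_i(b'\vr)}|\Delta^lP|\lesssim\vr^{-m}\int_{\{a\vr<r<b\vr\}}|P|\,\rd V_g.
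\]

{\rm(ii)} Let $L\geq N\geq0$, $2L>s$, and $j\geq1$. For every regular $v$ on $M'$ there is $P\in\cP_i^N(8r_j)$ with
\[
\sup|v-P|+|v-P|_{s;ij}\lesssim r_j^{2N}\sup|\Delta^Nv|+r_j^{2L}\sup|\Delta^Lv|,
\]
where the suprema are taken over $B_i(8r_j)$.
\end{Lem}

\begin{proof}
(i) The interior estimates bound all $\Delta^lP$ on a slice $\{r=b''\vr\}$ with $\max\{a,b'\}<b''<b$. Now apply Lemma \ref{Dirichlet}(i) to $\Delta^{N-1}P,\ldots,\Delta P,P$ in turn.

(ii) Let $G$ be the solution operator of Lemma \ref{Dirichlet}(i) on $B_i(8r_j)$ with $\varphi=0$. Put $w=G^N\Delta^Nv$ and $P=v-w$. Then $P\in\cP_i^N(8r_j)$, $\sup|w|\lesssim r_j^{2N}\sup|\Delta^Nv|$, and $\Delta^Lw=\Delta^Lv$. The interior estimates give the rest.
\end{proof}

\subsection{Weighted spaces with variable asymptotics}

We can now define the spaces in which \eqref{Heat} will be solved.

\begin{Def}\label{Space}
Let $\bg\in\R^n$ and let $N_i\in\N$ be minimal with $2N_i>\gamma_i$. For $u\in E^s_\loc(M')$ put $e_{i0}(u)=|u|_{s;i0}$ and
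\[
e_{ij}(u)=\inf\big\{|u-P|_{s;ij}:P\in\cP_i^{N_i}(4r_j)\big\}\quad\mbox{for }j\geq1.
\]
The weighted space with variable asymptotics $\cX^s_\bg$ consists of the $u$ for which $\|u\|_{\cX^s_\bg}=\|(e_{ij}(u))\|_\bg$ is finite.
\end{Def}

Clearly $X^s_\bg\subset\cX^s_\bg$, with equality if $\bg<0$. By Lemma \ref{Poly}(ii) every regular function $v$ on $M'$ lies in $\cX^s_\bg$, and its norm is controlled by finitely many of the numbers $\sup|\Delta^lv|$. The space may also contain terms that vary slowly with the scale. For example, let $g=g_i$ on $S_i$, let $r^{\gamma_i}\varphi(\sigma)$ be harmonic with $\gamma_i\geq0$, and let $\nu<1-1/p$. Then $\theta_{i2}|\log r|^\nu r^{\gamma_i}\varphi\in\cX^s_\bg$.

An \emph{$(i,j)$-atom of size $c$} is a function $a=a'+a''$ of the following kind. The part $a'\in E^s$ is supported in $\overline{U^2_{ij}}$ and $|a'|_{s;ij}\lesssim c$. The part $a''$ is regular, supported in $\overline{B_i(2r_j)}$, and zero if $j=0$, and $|\Delta^la''|\lesssim cr_j^{-2l}$ for all $l$. In particular $\|a'\|_{L^1}+\|a''\|_{L^1}\lesssim cr_j^m$.

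An \emph{$(i,j)$-molecule of size $c$} is a function $v=v'+v''$, where $v'\in E^s$ has compact support in $U^4_{ij}$, $|v'|_{s;ij}\lesssim c$, and $v''$ is regular with
\begin{equation}\label{Molecule}
|\Delta^lv''|\lesssim c\,r_j^m(r_j+d_i)^{-m-2l}\quad\mbox{on }M'\mbox{ for all }l\in\N.
\end{equation}
Atoms are molecules. We call $s$ their order. In a family of atoms or molecules the implied constants are the same for all members.

\begin{Prop}\label{Atoms}
Every $u\in\cX^s_\bg$ is a locally finite sum of $(i,j)$-atoms $a_{ij}$ with sizes satisfying $\|(c_{ij})\|_\bg\lesssim\|u\|_{\cX^s_\bg}$. One can take $a_{ij}''=\theta_{ij}P'_{ij}$ with $P'_{ij}\in\cP_i^{N_i}(3r_j)$ and $\sup|P'_{ij}|\lesssim c_{ij}$. The space $\cX^s_\bg$ is a Banach space and embeds continuously into $E^s_\loc(M')$.
\end{Prop}

\begin{proof}
Let $\eta>0$ and $e_{ij}=e_{ij}(u)+\eta r_j^{\gamma_i+1}$. For $j\geq1$ choose $P_{ij}\in\cP_i^{N_i}(4r_j)$ with $|u-P_{ij}|_{s;ij}\leq e_{ij}$. Put $P_{i0}=0$ and $P'_{ij}=P_{ij}-P_{i,j-1}$. Summation by parts gives
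\begin{equation}\label{Abel}
u=\Big(1-\sum_i\theta_{i1}\Big)u+\sum_i\sum_{j\geq1}\big(\chi_{ij}(u-P_{ij})+\theta_{ij}P'_{ij}\big).
\end{equation}
The first term is a $(1,0)$-atom of size $e_{10}$. On $\{r_j/2<r<4r_j\}$ we have $P'_{ij}=(u-P_{i,j-1})-(u-P_{ij})$. So by Lemma \ref{Poly}(i) and the interior estimates, the $(i,j)$-term is an atom of size $e_{ij}+e_{i,j-1}$. Letting $\eta\to0$ shows that $\|u\|_{\cX^s_\bg}$ controls the $E^s$-norm on compact sets, and taking $\eta=\|u\|_{\cX^s_\bg}$ gives the decomposition. The $e_{ij}(\cdot)$ are continuous seminorms on $E^s_\loc(M')$, so completeness follows from Fatou's lemma.
\end{proof}

The converse holds even for molecules.

\begin{Prop}\label{Synthesis}
Let $\bg>-m$, and let $v_{ij}$ be $(i,j)$-molecules of sizes $c_{ij}$ with $\|(c_{ij})\|_\bg<\infty$. Then $v=\sum v_{ij}$ converges in $L^1(M')$ and in $E^s_\loc(M')$, and $\|v\|_{\cX^s_\bg}\lesssim\|(c_{ij})\|_\bg$.
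\end{Prop}

\begin{proof}
We have $\|v_{ij}\|_{L^1}\lesssim(1+j)r_j^mc_{ij}$, and on a fixed compact set the $E^s$-norm of $v_{ij}$ is $O(r_j^mc_{ij})$. Since $\gamma_i>-m$ this gives convergence. Next,
\[
e_{i'k}(v_{ij})\lesssim c_{ij}\cdot
\begin{cases}
2^{-m(j-k)}&\mbox{if }i'=i,\ k\leq j,\\
2^{-2N_i(k-j)}&\mbox{if }i'=i,\ k>j,\\
2^{-mj}\,2^{-2N_{i'}k}&\mbox{if }i'\neq i.
\end{cases}
\]
Indeed, $v'_{ij}$ contributes only if $|j-k|\leq4$. For $v''_{ij}$ we use \eqref{Molecule} with $P=0$ and the interior estimates in the first case and when $k=0$, and with Lemma \ref{Poly}(ii) otherwise. Put $\epsilon_{ij}=r_j^{-\gamma_i}c_{ij}$. Then
\[
r_k^{-\gamma_i}e_{ik}(v)\lesssim\sum_{j\geq k}2^{-(m+\gamma_i)(j-k)}\epsilon_{ij}+\sum_{j<k}2^{-(2N_i-\gamma_i)(k-j)}\epsilon_{ij}+2^{-(2N_i-\gamma_i)k}\|(c_{ij})\|_\bg,
\]
and Young's inequality for sequences finishes the proof.
\end{proof}

Both proofs work for any $N_i\in\N$ with $2N_i>\gamma_i$. Thus for $\bg>-m$ the space $\cX^s_\bg$ does not depend on this choice and embeds into $L^1(M')$. Using the same $N_i$ on both sides, we see that the inclusion and $\Delta$ are bounded maps $\cX^{s+2}_\bg\to\cX^s_{\bg-2}$ when $\bg>2-m$.

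\section{The Friedrichs heat kernel}\label{KERNEL}

\subsection{Gaussian bounds}

Let $A=1-\Delta$, where $\Delta$ is the Friedrichs extension, and let $H_z(x,y)$ be the kernel of $e^{-zA}$. We need no asymptotic expansion of $H_z$. The following standard upper bound is enough.

\begin{Prop}\label{Gauss}
Let $\vartheta<\pi/2$ and $l\in\N$. For $|\arg z|\leq\vartheta$,
\begin{equation}\label{Gaussian}
|A_x^lH_z(x,y)|\lesssim|z|^{-l-m/2}\exp\big(-\ve|z|-\ve\,d(x,y)^2/|z|\big).
\end{equation}
\end{Prop}

\begin{proof}
By Nash's inequality the semigroup generated by $\Delta-\frac12$ has norm $O(\tau^{-m/2})$ from $L^1$ to $L^\infty$ for all $\tau>0$ \cite[\S2.4]{Davies}. It satisfies the Davies--Gaffney estimate, as on any Riemannian manifold. By \cite[\S4]{CS} these two facts bound its kernel for ${\rm Re}\,z>0$ by a multiple of $({\rm Re}\,z)^{-m/2}(1+w)^{m/2}e^{-w}$, where $w={\rm Re}(d(x,y)^2/4z)$. This gives the case $l=0$. The general case follows from $A_xH_z=-\partial_zH_z$ and Cauchy's formula.
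\end{proof}

We regard $e^{-\tau A}$ as a strongly continuous semigroup on $L^1(M')$ and denote its generator again by $-A$. It is invertible. Its domain contains the compactly supported $W^{2,p}$-functions and, by Lemma \ref{Dirichlet}(ii), the regular functions. By \eqref{Gaussian}, $A^le^{-\tau A}$ has norm $O(\tau^{-l})$ on $L^\infty$. Moreover, for $\tau>0$ the operator $e^{-\tau A}$ maps $L^1$ into the regular functions and depends smoothly on $\tau$ as a map into any $\cX^s_\bg$.

The next lemma is our tool for recognizing molecules.

\begin{Lem}\label{Criterion}
Let $v_1\in E^s_\loc(M')$ and let $v_2$ be regular. Suppose that for all $l\in\N$
\begin{enumerate}
\item[{\rm(i)}] $|v_1|_{s;ij}\lesssim c$ and $|A^lv_2|\lesssim cr_j^{-2l}$,
\item[{\rm(ii)}] $|A^lv_1|\lesssim cr_j^m\dist(\cdot,U^2_{ij})^{-m-2l}$ and $|A^lv_2|\lesssim cr_j^m\dist(\cdot,B_i(2r_j))^{-m-2l}$, wherever these distances are positive.
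\end{enumerate}
Then $v_1+v_2$ is an $(i,j)$-molecule of size $c$.
\end{Lem}

\begin{proof}
Outside $U^{5/2}_{ij}$ and $B_i(3r_j)$ respectively, the two distances are comparable to $r_j+d_i$. Since $r_j+d_i\lesssim1$, the bounds for the powers of $A$ give the same bounds for the powers of $\Delta$. Take a cut-off function $\zeta$ at scale $r_j$ with support in $U^4_{ij}$ and $\zeta=1$ on $U^3_{ij}$. Then $v'=\zeta v_1$ and $v''=v_2+(1-\zeta)v_1$ have the required properties. Where $\zeta$ is not constant this follows from the interior estimates.
\end{proof}

\subsection{The Laplace operator on spaces with variable asymptotics}

The elliptic problem has no exceptional weights in these spaces.

\begin{Prop}\label{Elliptic}
Let $\bg>2-m$. Then $\cX^{s+2}_\bg$ lies in the $L^1$-domain of $A$, and $A:\cX^{s+2}_\bg\to\cX^s_{\bg-2}$ is an isomorphism.
\end{Prop}

\begin{proof}
An $(i,j)$-atom $a$ of order $s+2$ and size $c$ lies in the $L^1$-domain, and $\|Aa\|_{L^1}\lesssim cr_j^{m-2}$. As $\gamma_i>2-m$, the series of Proposition \ref{Atoms} converges in the graph norm. This gives the first claim and the injectivity.

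Now let $a$ be an $(i,j)$-atom of order $s$ and size $c$. Write
\[
A^{-1}a=w+\sum_{k=0}^jw^{(k)},\qquad w=\int_0^{r_j^2}e^{-\tau A}a\,\rd\tau,\qquad w^{(k)}=\int_{I_k}e^{-\tau A}a\,\rd\tau,
\]
where $I_0=(1,\infty)$ and $I_k=(r_k^2,r_{k-1}^2)$ for $k\geq1$. By \eqref{Gaussian}, $w^{(k)}$ is an $(i,k)$-molecule of any order and of size $r_k^{2-m}r_j^mc$.

We claim that $w$ is an $(i,j)$-molecule of order $s+2$ and size $r_j^2c$. Split $w=w_1+w_2$ according to $a=a'+a''$. Condition (ii) of Lemma \ref{Criterion} follows from \eqref{Gaussian}, and $\sup|A^lw_2|\leq r_j^2\sup|A^la''|$. Finally $\|w_1\|_{L^1}\lesssim cr_j^{m+2}$, and $Aw_1=a'-e^{-r_j^2A}a'$ has $E^s$-norm $\lesssim c$ on $U^8_{ij}$. The interior estimates give $|w_1|_{s+2;ij}\lesssim r_j^2c$, which proves the claim.

Decompose $f\in\cX^s_{\bg-2}$ into atoms of sizes $c_{ij}$. The series converges in $L^1$. Hence $A^{-1}f$ is a sum of $(i,k)$-molecules of order $s+2$ whose sizes $\tilde c_{ik}$ satisfy
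\[
r_k^{-\gamma_i}\tilde c_{ik}\lesssim\sum_{j\geq k}2^{-(m+\gamma_i-2)(j-k)}\,r_j^{2-\gamma_i}c_{ij}.
\]
Young's inequality and Proposition \ref{Synthesis} give $\|A^{-1}f\|_{\cX^{s+2}_\bg}\lesssim\|f\|_{\cX^s_{\bg-2}}$.
\end{proof}

\section{The Cauchy problem for the heat equation}\label{CAUCHY}

For a Banach space $Y$ let $\LL(Y)$ be $L^q((0,T);Y)$ in the Sobolev case, and the space of bounded continuous maps $(0,T)\to Y$ in the H\"older case. We say that \eqref{Heat} has \emph{maximal regularity at the weight $\bg$} if for every $f\in\LL(\cX^s_{\bg-2})$ it has exactly one solution with
\begin{equation}\label{Class}
u\in\LL(\cX^{s+2}_\bg),\qquad u,\ \partial_tu\in\LL(\cX^s_{\bg-2}).
\end{equation}
The solution then depends continuously on $f$, by the closed graph theorem. If $\bg>2-m$, then by Proposition \ref{Elliptic} a solution satisfying \eqref{Class} is a strong solution in $L^1(M')$. It is therefore unique and equal to
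\begin{equation}\label{Duhamel}
u_f(t)=\int_0^te^{\tau\Delta}f(t-\tau)\,\rd\tau.
\end{equation}
Multiplying $u$ and $f$ by $e^{-t}$ turns \eqref{Heat} into $\partial_tu+Au=f$. We use this form in the two existence proofs.

\subsection{The Cauchy problem. I. Maximal H\"older regularity}

Throughout this subsection we are in the H\"older case. We begin with the key estimate for step functions.

\begin{Prop}\label{Step}
Let $\bb>-m$ and let $f:(0,t)\to\cX^s_\bb$ be a step function. Then
\[
\Big\|A\int_0^te^{-\tau A}f(\tau)\,\rd\tau\Big\|_{\cX^s_\bb}\lesssim\sup_\tau\|f(\tau)\|_{\cX^s_\bb},
\]
with a constant independent of $t$.
\end{Prop}

\begin{proof}
Decompose each of the finitely many values of $f$ into atoms. Since $p=\infty$, all the $(i,j)$-atoms have size $c=r_j^{\beta_i}\sup\|f\|$. The operators $A\int_{\tau_1}^{\tau_2}e^{-\tau A}\rd\tau$ are bounded on $L^1$ and so commute with the summation. Let $a(\tau)=a'(\tau)+a''(\tau)$ be the resulting step function of $(i,j)$-atoms, extended by zero for $\tau\geq t$. By Proposition \ref{Synthesis} it suffices to verify Lemma \ref{Criterion} for
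\[
v_1=\int_0^\infty Ae^{-\tau A}a'(\tau)\,\rd\tau,\qquad v_2=\int_0^\infty Ae^{-\tau A}a''(\tau)\,\rd\tau.
\]
Condition (ii) follows from \eqref{Gaussian} and $\int_0^\infty\tau^{-l-1-m/2}e^{-\ve D^2/\tau}\rd\tau\lesssim D^{-m-2l}$. Furthermore
\[
|A^lv_2|\lesssim\int_0^{r_j^2}cr_j^{-2l-2}\,\rd\tau+\int_{r_j^2}^\infty cr_j^m\tau^{-l-1-m/2}\,\rd\tau\lesssim cr_j^{-2l}.
\]

It remains to show that $|v_1|_{s;ij}\lesssim c$. Write $s=2k+\alpha$ with $k\in\N$ and $\alpha\in(0,2)\setminus\{1\}$. Let $b$ be either $a'$ or $r_j^{2k}A^ka'$, so that $|b(\tau)|_{\alpha;ij}\lesssim c$. By the interior Schauder estimates it is enough to bound the $C^\alpha$-norm of $w=\int_0^\infty Ae^{-\tau A}b(\tau)\,\rd\tau$ on $U^8_{ij}$ by a multiple of $c$.

Let $\tau\leq r_j^2$ and $\eta=\sqrt\tau/r_j$. Mollification gives $b(\tau)=b_1+b_2$, where $|b_1|\lesssim c\eta^\alpha$, and $b_2$ is smooth with compact support and $|Ab_2|\lesssim c\eta^{\alpha-2}r_j^{-2}$. Hence
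\[
|A^{l+1}e^{-\tau A}b(\tau)|\lesssim c\,\tau^{-l-1}\eta^\alpha.
\]
For $\tau\geq r_j^2$ the left side is $\lesssim cr_j^m\tau^{-l-1-m/2}$. Let $w_0$ be the part of $w$ with $\tau>r_j^2/4$, and for $\nu\geq1$ let $w_\nu$ be the part with $4^{-\nu-1}<\tau/r_j^2<4^{-\nu}$. Then $|A^lw_\nu|\lesssim c\,2^{-\nu\alpha}(2^{-\nu}r_j)^{-2l}$ for all $l$. By the interior estimates on balls of radius comparable to $2^{-\nu}r_j$, the $C^l$-norm of $w_\nu$ on $U^8_{ij}$ is $\lesssim c\,2^{\nu(l-\alpha)}$ for $l=0,1,2$. To estimate a H\"older quotient of $w=\sum w_\nu$, or of its gradient if $\alpha>1$, split the sum where $2^{-\nu}$ equals the rescaled distance of the two points. This gives the required bound.
\end{proof}

We can now solve the Cauchy problem in H\"older spaces.

\begin{Thm}\label{Hoelder}
Let $(M,g)$ have quasi-conical singularities, $m\geq2$. Let $T>0$, $s\in(0,\infty)\setminus\N$, $p=q=\infty$, and $\bg>2-m$. Then \eqref{Heat} has maximal regularity at the weight $\bg$. If moreover $f\in C^\alpha([0,T];\cX^s_{\bg-2})$ with $0<\alpha<1$ and $f(0)=0$, then $u\in C^\alpha([0,T];\cX^{s+2}_\bg)$ and $\partial_tu\in C^\alpha([0,T];\cX^s_{\bg-2})$.
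\end{Thm}

\begin{proof}
Put $u(t)=\int_0^te^{-\tau A}f(t-\tau)\,\rd\tau$. For step functions Propositions \ref{Elliptic} and \ref{Step} give
\begin{equation}\label{Sup}
\|u(t)\|_{\cX^{s+2}_\bg}\lesssim\sup_{\tau<t}\|f(\tau)\|_{\cX^s_{\bg-2}}.
\end{equation}
A bounded continuous $f$ can be approximated by step functions with the same bound, uniformly on $[t/2,t]$ and in the mean on $(0,t/2)$. The operators $e^{-\tau A}:L^1\to\cX^{s+2}_\bg$ are uniformly bounded for $\tau\geq t/2$, so \eqref{Sup} holds for $f$.

To prove continuity at $t_0$, write $f=f_1+f_2$ with continuous summands, where $f_1$ is supported in $(0,t_0/2]$ and $f_2$ vanishes near $0$. The contribution of $f_1$ is smooth near $t_0$. For $f_2$, extend it by zero to negative times and apply \eqref{Sup} to $f_2(\cdot+h)-f_2$. The same argument applied to $f$ itself proves the H\"older continuity of $u$. Finally $\partial_tu=f-Au$ holds in $L^1$, and the right side has the stated regularity.
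\end{proof}

\subsection{The Cauchy problem. II. Maximal Sobolev regularity}

We turn to the Sobolev case and allow complex valued functions. We use the following theorem of Duong and Robinson \cite[\S3]{DR}. On a space of homogeneous type, a nonnegative self-adjoint operator whose heat kernel satisfies \eqref{Gaussian} for every $\vartheta<\pi/2$ has a bounded $H^\infty$-calculus of every positive angle on $L^p$, $1<p<\infty$. The next proposition transfers this calculus to $\cX^s_\bb$. For $s=0$ and $-m<\bb<0$ the weight is a Muckenhoupt weight and the calculus is known \cite{Martell}.

\begin{Prop}\label{Calculus}
Let $\bb>-m$. The operator $A$ in $\cX^s_\bb$ with domain $\cX^{s+2}_{\bb+2}$ is invertible and has a bounded $H^\infty$-calculus of every positive angle.
\end{Prop}

\begin{proof}
Let $0<\omega<\pi/2$. Let $\phi$ be holomorphic on $\{|\arg\lambda|<\omega\}$, with $|\phi|\leq1$ and polynomial decay at infinity. Insert the Laplace representation of the resolvent into Cauchy's integral for $\phi(A)$. This gives $\phi(A)=\int_\Gamma\psi(z)e^{-zA}\,\rd z$, where $\Gamma$ consists of two rays $\arg z=\pm\vartheta$ with $\vartheta<\pi/2$, $|\psi(z)|\lesssim|z|^{-1}$, and $\psi$ is integrable near $0$. In particular $\phi(A)$ is bounded on $L^1$.

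Let $a$ be an $(i,j)$-atom of size $c$. We verify Lemma \ref{Criterion} for $v_1=\phi(A)a'$ and $v_2=\phi(A)a''$, with constants independent of $\phi$. Condition (ii) follows from \eqref{Gaussian} as in Proposition \ref{Step}. By \eqref{Gaussian}, $(1+r_j^2A)^{-m}$ has norm $\lesssim r_j^{-m/2}$ from $L^2$ to $L^\infty$. The spectral theorem therefore gives
\[
|A^lv_2|\lesssim r_j^{-m/2}\|(1+r_j^2A)^mA^la''\|_{L^2}\lesssim cr_j^{-2l}.
\]
If $k$ is even and $b\in W^{k,p}$ has compact support in $U^4_{ij}$, then $A^{k/2}\phi(A)b=\phi(A)A^{k/2}b$. The interior estimates and the calculus on $L^p$ yield
\[
|\phi(A)b|_{k;ij}\lesssim r_j^{-m/p}\big(\|b\|_{L^p}+r_j^k\|A^{k/2}b\|_{L^p}\big)\lesssim|b|_{k;ij}.
\]
With $\zeta$ as in the proof of Lemma \ref{Criterion}, interpolating the map $b\mapsto\phi(A)(\zeta b)$ extends this to odd $k$. Thus $|v_1|_{s;ij}\lesssim c$.

So $\phi(A)$ maps atoms to molecules. By Propositions \ref{Atoms} and \ref{Synthesis} it is bounded on $\cX^s_\bb$, uniformly in $\phi$. The choice $\phi(\lambda)=\lambda_0/(\lambda_0-\lambda)$ with $|\arg\lambda_0|\geq2\omega$ gives the resolvent estimates for the part of $A$ in $\cX^s_\bb$. Its domain and its invertibility are given by Proposition \ref{Elliptic}.
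\end{proof}

Maximal Sobolev regularity is now a consequence of the general theory.

\begin{Thm}\label{Sobolev}
Let $(M,g)$ have quasi-conical singularities, $m\geq2$. Let $T>0$, $s\in\N$, $p,q\in(1,\infty)$, and $\bg>2-m$. Then \eqref{Heat} has maximal regularity at the weight $\bg$.
\end{Thm}

\begin{proof}
By its definition $\cX^s_{\bg-2}$ is a closed subspace of a quotient of an $\ell^p$-sum of $W^{s,p}$-spaces on finitely many fixed domains. Hence it is a UMD space. In particular it is reflexive, so the sectorial operator $A$ is densely defined. By Proposition \ref{Calculus}, $A$ is invertible and has bounded imaginary powers of angle less than $\pi/2$. By the Dore--Venni theorem \cite{DV}, such an operator on a UMD space has maximal $L^q$-regularity on $(0,T)$ for $1<q<\infty$.
\end{proof}

\subsection{The Cauchy problem. III. The range of weights}

The lower bound on $\bg$ cannot be relaxed for any metric.

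\begin{Prop}\label{Lower}
If $\gamma_i\leq2-m$ for some $i$, then \eqref{Heat} does not have maximal regularity at the weight $\bg$, in either the Sobolev or the H\"older case.
\end{Prop}

\begin{proof}
Choose smooth functions $b_j\geq0$ supported in $U^2_{ij}$, with integral $1$ and $|b_j|_{s;ij}\lesssim r_j^{-m}$. Let $f_J=J^{-1}\sum_{j=1}^Jb_j$, independent of $t$. Since $\gamma_i-2\leq-m$, we have $\|f_J\|_{X^s_{\bg-2}}\lesssim J^{1/p-1}\to0$. The function $u_J(t)=\int_0^te^{\tau\Delta}f_J\,\rd\tau$ is a smooth curve of regular functions, so it solves \eqref{Heat} and satisfies \eqref{Class}. Maximal regularity would force $u_J\to0$ in $L^1_\loc((0,T)\times M')$.

However, $u_J\geq0$, and $\int u_J(t)\,\rd V_g=t$ because $e^{\tau\Delta}1=1$. Splitting the $\tau$-integral at $T/8$ and using \eqref{Gaussian}, we find $\int_Ou_J(t)\,\rd V_g\leq T/8+C\,{\rm vol}(O)$ for every open set $O$. So for $t\geq T/2$ a mass of at least $T/4$ lies in a compact subset of $M'$ that does not depend on $J$. This is a contradiction.
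\end{proof}

\section{Discrete asymptotics}\label{DISCRETE}

\subsection{Tangent metrics and exceptional weights}

We now ask when $\cX^s_\bg$ is a finite dimensional enlargement of $X^s_\bg$. The answer depends on the blow-up limits of $g$.

\begin{Def}\label{Tangent}
A tangent metric at $x_i$ is a $C^\infty_\loc$-limit on $C_i'=\Sigma_i\times(0,\infty)$ of metrics $\vr_k^{-2}(\delta^{\vr_k})^*g$ with $\vr_k\to0$. The exceptional set $\cE_i$ consists of the $\gamma\in\R$ for which some tangent metric at $x_i$ admits a regular polyharmonic function $P\neq0$ with $|P|\leq r^\gamma$ on all of $C_i'$.
\end{Def}

By \eqref{Bounds} every sequence $\vr_k\to0$ has a subsequence along which a tangent metric exists. Tangent metrics satisfy \eqref{Bounds} on all of $C_i'$, so Lemmas \ref{Dirichlet}(i) and \ref{Poly}(i) hold for them at every scale. In particular $0\in\cE_i\subset[0,\infty)$. When we work at a single singular point we drop the index $i$. For a function $P$ on $B(\vr)$ and a given $\gamma\geq0$ we write
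\[
\mu_P(\vr)=\vr^{-\gamma}\sup_{B(\vr)}|P|.
\]

Polyharmonic functions on a tangent metric can be transplanted to $M'$.

\begin{Lem}\label{Approx}
Let $g_\infty$ be a tangent metric obtained along $\vr_k$, let $P^\infty$ be regular on $(C',g_\infty)$ with $\Delta_{g_\infty}^NP^\infty=0$, and let $b>0$. Along a subsequence there are uniformly bounded $P_k\in\cP^N(b\vr_k)$ with $(\delta^{\vr_k})^*P_k\to P^\infty$ locally uniformly on $B(b)$.
\end{Lem}

\begin{proof}
Work on $B(b)$ with the rescaled metric. Put $P_k^{(N)}=0$, and for $l=N-1,\ldots,0$ solve $\Delta P^{(l)}_k=P_k^{(l+1)}$ with the boundary values of $\Delta^l_{g_\infty}P^\infty$. By Lemma \ref{Dirichlet}(i) these functions are uniformly bounded. By the Schauder estimates up to $r=b$, a subsequence converges to bounded solutions of the same problems for $g_\infty$. By uniqueness the limits are the $\Delta^l_{g_\infty}P^\infty$.
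\end{proof}

\subsection{Non-exceptional weights}

At a non-exceptional weight every polyharmonic function splits into a part that grows and a part that decays relative to $r^\gamma$.

\begin{Prop}\label{Splitting}
Let $\gamma>0$, $\gamma\notin\cE$, and $2N>\gamma$. There are $\vr_0,\ve>0$ and a finite dimensional space $V\subset\cP^N(\vr_0)$, none of whose nonzero elements is $O(r^\gamma)$, with the following property. Every bounded $P\in\cP^N(\vr)$ with $\vr\leq\vr_0$ can be written as $P=Q+Z$, where $Q\in V$ and
\begin{equation}\label{Dichotomy}
\begin{aligned}
\mu_Q(\vr')&\lesssim(\vr/\vr')^\ve\mu_P(\vr)&&\mbox{for }\vr\leq\vr'\leq\vr_0,\\
\mu_Z(\vr')&\lesssim(\vr'/\vr)^\ve\mu_P(\vr)&&\mbox{for }\vr'\leq\vr.
\end{aligned}
\end{equation}
For any tangent metric $g_\infty$, the dimension of $V$ equals that of the space $V^\infty$ of regular solutions of $\Delta_{g_\infty}^NP=0$ on $C'$ that are $O(r^\gamma)$ at infinity.
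\end{Prop}

\begin{proof}
We first show that there are $K>1$ and $\vr_*>0$ such that
\begin{equation}\label{Three1}
\mu_P(\vr)\leq\tfrac12\sup\{\mu_P(\vr'):\vr/K\leq\vr'\leq K\vr\}
\end{equation}
whenever $K\vr\leq\vr_*$ and $P\in\cP^N(K\vr)$. Otherwise there are counterexamples with $K_k\to\infty$ and $K_k\vr_k\to0$. Rescale them to $\vr_k=1$ and normalize so that $\mu(1)=1$. Then $\mu\leq2$ on $[1/K_k,K_k]$. By Lemma \ref{Poly}(i) and the interior estimates, a subsequence converges to a regular polyharmonic function for a tangent metric, bounded by $2r^\gamma$. The same lemma bounds the $L^1$-norms on $\{\frac12<r<2\}$ from below, so the limit is not zero. This contradicts $\gamma\notin\cE$.

Choose $k$ with $2^{-k}K^\gamma\leq\frac12$ and put $\kappa=K^{-k}$. Let $P\in\cP^N(\vr)$ be bounded, $\vr\leq\vr_*$, and $a=\kappa^2\vr/K$. Let $\Theta_l$ be the supremum of $\mu_P$ on $[K^la,K^{-l}\vr]$. By \eqref{Three1} we have $\Theta_{l+1}\leq\frac12\Theta_l$. So $\Theta_0$ is the supremum on $[a,Ka]\cup[\vr/K,\vr]$, which is at most $K^\gamma\max\{\mu_P(Ka),\mu_P(\vr)\}$. Since $\mu_P(\kappa\vr)\leq\Theta_k$, we obtain
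\begin{equation}\label{Three2}
\mu_P(\kappa\vr)\leq\tfrac12\max\{\mu_P(\vr),\mu_P(\kappa^2\vr)\}.
\end{equation}

If $\mu_P(\kappa\vr)>\frac12\mu_P(\vr)$, then \eqref{Three2} and induction give $\mu_P(\kappa^{l+1}\vr)\geq2\mu_P(\kappa^l\vr)>0$ for all $l\geq1$. Call $P$ \emph{flat} if $P=O(r^\gamma)$ as $r\to0$. It follows that a flat $P$ satisfies $\mu_P(\kappa\vr)\leq\frac12\mu_P(\vr)$ at every scale.

Let $W\subset\cP^N(\vr_1)$, $\vr_1\leq\vr_*$, be a finite dimensional space of bounded functions without nonzero flat elements. Each nonzero $Q\in W$ satisfies $\mu_Q(\kappa^{l+1}\vr_1)>\frac12\mu_Q(\kappa^l\vr_1)$ for some $l$, and this is an open condition on $Q$. By compactness of the unit sphere of $W$ there is $\vr_0\leq\vr_1$ with
\begin{equation}\label{Growth}
\mu_Q(\kappa\vr)\geq2\mu_Q(\vr)\quad\mbox{for all }Q\in W\mbox{ and }\vr=\kappa^l\vr_0,\ l\in\N.
\end{equation}
Together with Lemma \ref{Poly}(i) this gives
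\begin{equation}\label{Reverse}
\sup_{B(\vr)}|Q|\lesssim\vr^{-m/2}\|Q\|_{L^2(B(\vr))}\quad\mbox{for }Q\in W,\ \vr\leq\vr_0,
\end{equation}
with a constant independent of $W$. An orthonormal basis of $W$ in $L^2(B(\vr))$ then satisfies $\sum Q_k^2\lesssim\vr^{-m}$ pointwise. Integrating, we find $\dim W\lesssim1$.

Let $V$ be such a space of maximal dimension, over all $\vr_1$. By maximality every bounded $P\in\cP^N(\vr)$ with $\vr\leq\vr_0$ is a sum $Q+Z$ with $Q\in V$ and $Z$ flat. For $\vr=\kappa^l\vr_0$,
\[
\kappa^{-\gamma}\mu_P(\vr)\geq\mu_P(\kappa\vr)\geq2\mu_Q(\vr)-\tfrac12\mu_Z(\vr)\geq\tfrac32\mu_Q(\vr)-\tfrac12\mu_P(\vr).
\]
So $\mu_Q(\vr)+\mu_Z(\vr)\lesssim\mu_P(\vr)$. Now \eqref{Growth} and the decay of flat functions give \eqref{Dichotomy} with $\kappa^\ve=\frac12$. Intermediate radii cost only a constant, because $\vr^\gamma\mu(\vr)$ is increasing.

Finally let $g_\infty$ be obtained along $\vr_k$. Choose bases of $V$ that are orthonormal on the rescaled balls $B(\vr_k)$. By \eqref{Growth} and \eqref{Reverse} they are bounded by a multiple of $(1+r)^\gamma$ after rescaling. So a subsequence converges to an orthonormal system in $V^\infty$. Given $P^\infty\in V^\infty$, approximate it by Lemma \ref{Approx} with $b=1$ and split the approximants as in \eqref{Dichotomy}. In the limit we find $Q^\infty$ in the span of the system with $P^\infty-Q^\infty=O(r^\gamma)$ as $r\to0$. The same bound holds at infinity, so $P^\infty=Q^\infty$ because $\gamma\notin\cE$. Hence $\dim V=\dim V^\infty$.
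\end{proof}

The splitting identifies our spaces with spaces of the classical kind.

\begin{Prop}\label{Identification}
Let $\bg\in\R^n$ with $\gamma_i\notin\cE_i$ for all $i$. Let $V_i$ be the space of Proposition \ref{Splitting} for $\gamma_i$ and $N_i$ if $\gamma_i>0$, and let $V_i=\{0\}$ if $\gamma_i<0$. Then for large $j_0$, and with equivalent norms,
\[
\cX^s_\bg=X^s_\bg\oplus\theta_{1j_0}V_1\oplus\cdots\oplus\theta_{nj_0}V_n.
\]
\end{Prop}

\begin{proof}
The right side is contained in the left. The sum is direct, since by Lemma \ref{Poly}(i) a regular polyharmonic function that lies in $X^s_\bg$ near $x_i$ is $O(r^{\gamma_i})$.

Decompose $u\in\cX^s_\bg$ as in Proposition \ref{Atoms}. The sum of the $a'_{ij}$ lies in $X^s_\bg$, and $a''_{ij}=0$ if $\gamma_i<0$. Fix $i$ with $\gamma_i>0$, and let $8r_{j_0}\leq\vr_0$. We must treat $\sum_j\theta_jP'_j$, where $\epsilon_j=\mu_{P'_j}(3r_j)$ is an $\ell^p$-sequence. Modulo a compactly supported function, the terms with $j<j_0$ can be absorbed into the term with $j=j_0$. For $j\geq j_0$ split $P_j'=Q_j+Z_j$ and write
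\[
\theta_jP'_j=\theta_{j_0}Q_j+w_j,\qquad w_j=\theta_jZ_j-(\theta_{j_0}-\theta_j)Q_j.
\]
By \eqref{Dichotomy} and the interior estimates, $r_k^{-\gamma_i}|w_j|_{s;ik}\lesssim2^{-\ve|j-k|}\epsilon_j$. So $\sum w_j\in X^s_\bg$. Also $\mu_{Q_j}(\vr_0)\lesssim2^{-\ve j}\epsilon_j$, so $\sum Q_j$ converges in $V_i$. The norms are equivalent by the open mapping theorem.
\end{proof}

\subsection{Exceptional weights}

At an exceptional weight the solutions \eqref{Duhamel} escape from every finite dimensional enlargement, even if $f$ has no asymptotic part.

\begin{Prop}\label{Necessity}
Let $\bg>2-m$. Suppose that there is a finite dimensional space $V\subset E^{s+2}_\loc(M')$ such that $u_f\in\LL(X^{s+2}_\bg+V)$ for all $f\in\LL(X^s_{\bg-2})$. Then $\gamma_i\notin\cE_i$ for all $i$.
\end{Prop}

\begin{proof}
Fix $i$ with $\gamma=\gamma_i\geq0$. Let $P^\infty$ be a regular polyharmonic function for a tangent metric, with $|P^\infty|\leq r^\gamma$. We must show that $P^\infty=0$. After dilating the tangent metric we may assume that the $\vr_k$ are powers of $2$. Fix $N\geq2$ such that $2N>\gamma$ and $P^\infty$ is annihilated by the $N$-th power of the Laplacian.

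For $\eta\geq0$ let $\|w\|_\eta$ be the norm of $r^{-\gamma}w$ in $L^p(\{\eta<r<1\},r^{-m}\rd V_g)$, and let $[w]_\eta=\inf_{v\in V}\|w-v\|_\eta$. All constants below are independent of $\eta$. By the closed graph theorem,
\begin{equation}\label{Graph}
\big\|[u_f(\cdot)]_\eta\big\|_{L^q(0,T)}\lesssim\|f\|_{\LL(X^s_{\bg-2})}.
\end{equation}
Let $\|\cdot\|_*$ be the $\ell^1$-norm in the Sobolev case and the $\ell^\infty$-norm in the H\"older case.

\emph{Step 1.} We claim that there is $j_0$ such that, for $\eta>0$,
\begin{equation}\label{Claim}
\Big[\sum\nolimits_j\theta_jP_j\Big]_\eta\lesssim\|(\mu_j)\|_*,\qquad\mu_j=\mu_{P_j}(3r_j),
\end{equation}
for all finite families of bounded $P_j\in\cP^N(3r_j)$ with $j\geq j_0$. Let $K\geq1$ be a constant to be chosen, put $\tau_j=K^2r_j^2$, and take $j_0\geq1$ with $N\tau_{j_0}<T/2$. Let $\nu$ be the best constant in \eqref{Claim} for the given $\eta$. It is finite, because only the $j$ with $2r_j>\eta$ contribute. Write
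\[
\theta_jP_j=w_j+z_j,\qquad w_j=(1-e^{\tau_j\Delta})^N\theta_jP_j=\int_0^\infty k_j^{*N}(\tau)e^{\tau\Delta}b_j\,\rd\tau.
\]
Here $k_j^{*N}$ is the $N$-fold convolution of the indicator function of $(0,\tau_j)$, and $b_j=(-\Delta)^N(\theta_jP_j)$. Note that $0\leq k_j^{*N}\leq\tau_j^{N-1}$, that $b_j$ is supported in $\{r_j\leq r\leq2r_j\}$, and that $|b_j|_{s;ij}\lesssim r_j^{\gamma-2N}\mu_j$.

In the H\"older case take $f(t)=\sum_jk_j^{*N}(T/2-t)b_j$. Then $u_f(T/2)=\sum w_j$, and $f$ has norm $\lesssim K^{2N-2}\sup\mu_j$. In the Sobolev case take $f(t)=k_j^{*(N-1)}(t)b_j$ for a single $j$. Its norm is $\lesssim K^{2N-2}\tau_j^{1/q-1}\mu_j$. Since $k_j^{*N}$ is symmetric about $N\tau_j/2$, we have $w_j=\int_{(N-1)\tau_j}^{N\tau_j}u_f(t)\,\rd t$, and we apply H\"older's inequality. In both cases \eqref{Graph} gives $[\sum w_j]_\eta\leq C_K\|(\mu_j)\|_*$.

The function $z_j$ is a fixed linear combination of the $e^{k\tau_j\Delta}\theta_jP_j$ with $1\leq k\leq N$. By \eqref{Gaussian}, with constants independent of $K$,
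\[
|\Delta^lz_j|\lesssim K^{-m}r_j^\gamma\mu_j\,\tau_j^{-l}\exp(-\ve d_i^2/\tau_j).
\]
Hence $r^{-\gamma}|z_j|\leq C_K\mu_jr_j/r$ for $r\geq r_j$, and so $\|\sum(1-\theta_j)z_j\|_\eta\leq C_K\|(\mu_j)\|_*$. By Lemma \ref{Poly}(ii) there are $P_{jk}\in\cP^N(8r_k)$, $k\geq j$, with
\[
r_k^{-\gamma}\sup_{B(8r_k)}|z_j-P_{jk}|\lesssim K^{-m}2^{-(2N-\gamma)(k-j)}\mu_j.
\]
Put $P_{j,j-1}=0$. As in \eqref{Abel},
\[
\theta_jz_j=\sum_{k\geq j}\chi_k(z_j-P_{jk})+\sum_{k\geq j}\theta_k(P_{jk}-P_{j,k-1}).
\]
Sum over $j$. The first terms contribute $\lesssim\|(\mu_j)\|_*$ to $\|\cdot\|_\eta$. The second terms form a sum $\sum_k\theta_kP'_k$ as in \eqref{Claim}, of which only finitely many terms are seen by $[\cdot]_\eta$, and $\|(\mu_{P'_k}(3r_k))\|_*\leq CK^{-m}\|(\mu_j)\|_*$. Altogether $\nu\leq C_K+CK^{-m}\nu$. Choosing $K$ large proves \eqref{Claim}.

\emph{Step 2.} We now remove $V$. Regard it as a space of functions on $B(1)$. As it is finite dimensional, there is $j_1\geq j_0$ such that $\|\cdot\|_{2r_{j_1}}$ is a norm on $V$. Let $w=\sum_{j\geq j_1}\theta_jP_j$ be a finite sum that vanishes near $x_i$. By \eqref{Claim} there are $v_\eta\in V$ with $\|w-v_\eta\|_\eta\lesssim\|(\mu_j)\|_*$. Since $w=0$ for $r\geq2r_{j_1}$, the $v_\eta$ have norm $\lesssim\|(\mu_j)\|_*$ in $V$. A limit $v$ as $\eta\to0$ satisfies $\|w-v\|_0\lesssim\|(\mu_j)\|_*$, and in particular $\|v\|_0<\infty$. On the subspace of $V$ where $\|\cdot\|_0$ is finite, all norms are equivalent. Hence $\|v\|_0\lesssim\|(\mu_j)\|_*$, and therefore
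\begin{equation}\label{NoV}
\|w\|_0\lesssim\|(\mu_j)\|_*.
\end{equation}

\emph{Step 3.} Let $(\epsilon_j)_{j\in\mathbb Z}$ be finitely supported with $\sum\epsilon_j=0$, so that $\sum\epsilon_j\theta_j$ has compact support in $C'$. Apply \eqref{NoV} at the scale $\vr_k$ to the approximants of $P^\infty$ from Lemma \ref{Approx}, with $b$ large, and let $k\to\infty$. Using Lemma \ref{Poly}(i) for the suprema, we obtain
\[
\Big\|r^{-\gamma}P^\infty\sum\nolimits_j\epsilon_j\theta_j\Big\|_{L^p(C',\,r^{-m}\rd V)}\lesssim\big\|\big(\epsilon_j\,\mu_{P^\infty}(4r_j)\big)\big\|_*.
\]
Here $\mu_{P^\infty}\leq1$. In the H\"older case use the sum $\sum_{j=1}^J(\theta_{-j}-\theta_j)$. It tends to infinity pointwise as $J\to\infty$ while the right side stays bounded, so $P^\infty=0$. In the Sobolev case use $\theta_{-J}-\theta_J$. This first shows that $r^{-\gamma}P^\infty\in L^p(C',r^{-m}\rd V)$. By Lemma \ref{Poly}(i) it follows that $\mu_{P^\infty}(4r_{\pm J})\to0$, and the same inequality then gives $P^\infty=0$.
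\end{proof}

\subsection{The Cauchy problem with discrete asymptotics}

Combining these results we obtain the exact range of validity of discrete asymptotics.

\begin{Thm}\label{Discrete}
Let $(M,g)$ have quasi-conical singularities, $m\geq2$. Let $T>0$ and $\bg>2-m$. In both the Sobolev and the H\"older case the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $\gamma_i\notin\cE_i$ for $i=1,\ldots,n$.
\item[{\rm(ii)}] $X^{s+2}_\bg$ has finite codimension in $\cX^{s+2}_\bg$, and $X^s_{\bg-2}$ has finite codimension in $\cX^s_{\bg-2}$.
\item[{\rm(iii)}] There is a finite dimensional space $V\subset E^{s+2}_\loc(M')$ such that the solution \eqref{Duhamel} lies in $\LL(X^{s+2}_\bg+V)$ for every $f\in\LL(X^s_{\bg-2})$.
\end{enumerate}
\end{Thm}

\begin{proof}
If (i) holds, then $\cX^{s+2}_\bg=X^{s+2}_\bg\oplus V$ with $\dim V<\infty$ by Proposition \ref{Identification}. Proposition \ref{Elliptic} then gives $\cX^s_{\bg-2}=X^s_{\bg-2}+AV$, so (ii) holds. Theorems \ref{Hoelder} and \ref{Sobolev} show that (ii) implies (iii). By Proposition \ref{Necessity}, (iii) implies (i).
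\end{proof}

When the tangent metrics are cones, the exceptional set can be read off from the spectra of their links. Neither uniqueness of the tangent cone nor a rate of convergence is needed.

\begin{Cor}\label{Cones}
Suppose that every tangent metric at $x_i$ has the form $\rd r^2+r^2h$, and let $\mathcal H_i$ be the set of metrics $h$ that occur. For $h\in\mathcal H_i$ list the eigenvalues of $-\Delta_h$, with multiplicity, as $\alpha_k(h)(\alpha_k(h)+m-2)$ with $\alpha_k(h)\geq0$. Then
\[
\cE_i=\{\alpha_k(h)+2l:h\in\mathcal H_i,\ k,l\in\N\}.
\]
If $\gamma_i\notin\cE_i$, then for any $h\in\mathcal H_i$ the dimension of the space $V_i$ in Proposition \ref{Identification} is the number of pairs $(k,l)$ with $\alpha_k(h)+2l<\gamma_i$.
\end{Cor}

\begin{proof}
Let $\varphi_k$ be an eigenfunction belonging to $\alpha_k$. On the cone, $\Delta(r^{\alpha_k+2l}\varphi_k)=2l(2\alpha_k+2l+m-2)r^{\alpha_k+2l-2}\varphi_k$, and the only harmonic functions $a(r)\varphi_k$ that are bounded near the vertex are the multiples of $r^{\alpha_k}\varphi_k$. By induction on $N$, the $\varphi_k$-component of a regular solution of $\Delta^NP=0$ is therefore a linear combination of the $r^{\alpha_k+2l}\varphi_k$ with $l<N$. Both claims now follow from Definition \ref{Tangent} and Proposition \ref{Splitting}.
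\end{proof}

In the setting of \cite{Behrndt} we have $m\geq3$ and $\mathcal H_i=\{h_i\}$, and $\cE_i$ is the part above $2-m$ of the set $\cE_{\Sigma_i}$ excluded there. Let $\gamma_i\notin\cE_i$ for all $i$, so that also $\gamma_i-2\notin\cE_i$. The discrete asymptotics of \cite[Prop.~2.10]{Behrndt} are regular functions. They meet the weighted space only in $0$ and have the dimension given by Corollary \ref{Cones}. Hence
\[
\cX^k_\bg=W^{k,p}_{\bg,\mathsf P_\bg}(M'),\qquad\cX^{k-2}_{\bg-2}=W^{k-2,p}_{\bg-2,\mathsf P_{\bg-2}}(M'),
\]
and \cite[Thm.~4.8]{Behrndt} is the case $q=p$ of Theorem \ref{Sobolev} for these metrics and weights.

Finally consider a surface with one singular point, near which
\[
g=\rd r^2+r^2\big(2+\sin\log\log(1/r)\big)^2\rd\sigma^2,\qquad\sigma\in\R/2\pi\mathbb Z.
\]
Its tangent metrics are the flat cones of angle $2\pi a$ with $1\leq a\leq3$, whose exponents are the numbers $k/a$, $k\in\N$. By Corollary \ref{Cones} the exceptional set is $\{0\}\cup[\frac13,\infty)$. So no theory with discrete asymptotics exists on this surface for any $\gamma\geq\frac13$, while Theorems \ref{Hoelder} and \ref{Sobolev} give maximal regularity for every $\gamma>0$.

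\end{document}
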